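\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\EL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\de}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\fm}{f_\mathrm{max}}
\newcommand{\Gs}{\Gamma_\mathrm{s}}

\begin{document}

\title{Work distribution and hidden friction in pulled biomolecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a Brownian motion in the free energy landscape reproduces the distribution of the work performed on a pulled molecule. For bead--spring models with overdamped dynamics the answer is given by one number $\delta$, the relative excess of the kinetic coefficient of fast manipulations over that of slow ones. We prove that the largest error on the work generating function, over all linear force ramps, lies between $\delta/[\E(1+\delta)]$ and $C\delta$. The Kolmogorov--Smirnov distance obeys similar bounds, up to a logarithm. The constant $C$ depends on the landscape and on the range of forces, but not on the number or the time scales of the hidden degrees of freedom. For lattice models we obtain an explicit upper bound, valid for arbitrary protocols.
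\end{abstract}
\maketitle

\section{Introduction}
When a protein or a nucleic acid is stretched in a force spectroscopy experiment, the work spent on it changes from one repetition to the next. Fluctuation relations~\cite{Jar,Cro,HS} turn these fluctuations into estimates of equilibrium free energies. Predicting the work distribution requires a kinetic model, and the usual choice is a Brownian motion of the elongation in its free energy landscape.

Imparato and Peliti~\cite{IP} tested this choice against simulations of a lattice polypeptide, fitting the kinetic coefficient separately at each loading rate. They found that the fitted coefficient drops as the pulling slows down, and that the fit is poor at intermediate rates. They took this as a sign of several relaxation times. Their comparison is numerical, and concerns one molecule at a few rates.

Rigorous estimates for such reduced dynamics go back to Legoll and Leli\`evre~\cite{LL}. They now cover time marginals~\cite{DLPSS}, trajectories over a bounded time~\cite{LLO}, irreversible diffusions~\cite{LLS,HNS} and finite Markov chains~\cite{HMS}. These upper bounds involve microscopic constants, typically the relaxation rate of the hidden variables and the strength of their coupling, which a record of the elongation does not provide. It is also known that projection overestimates equilibrium rates~\cite{ZHS,NKBC}, and that short-time fluctuations bound correlation times from below~\cite{DGS}. Tests for memory have been devised for equilibrium records~\cite{BM,LG}. To our knowledge, none of these results bounds the error on the work distribution.

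Here we show that, for overdamped Langevin models, the drop of the kinetic coefficient by itself determines the size of the worst error over all loading rates. In particular, if the fast and the slow coefficients nearly coincide, the Brownian description is accurate at every rate in between, even far from equilibrium. No separation of time scales is assumed. The precise statement is given in eqs.~(\ref{main1}) and (\ref{main2}). A simpler bound, eq.~(\ref{lat}), applies to lattice models such as that of ref.~\cite{IP}.

\section{The work generating function}
We set $k_BT=1$ and consider a system with microscopic state $x$, elongation $L(x)$ and hamiltonian $H=U(x)-fL(x)$. At a fixed force $f$, the state follows an ergodic Markov process which satisfies detailed balance with respect to $\pi_f\propto\E^{-H}$. Its generator $\EL_f$ is taken to act on observables. We write $\av{\cdot}_f$ for the equilibrium average, and $\ell_f=\av{L}_f$.

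The system starts in equilibrium, and the force follows a protocol $f(t)$, $0\le t\le\tau$. The work and its generating function are
\begin{equation}
W=-\int_0^\tau\de t\;\dot f(t)\,L(x_t),\qquad \Psi(\lambda)=\av{\E^{\I\lambda W}}.
\end{equation}

With an observable $k$ we associate the two equilibrium quantities
\begin{equation}
\EE_f(k)=-\av{k^*\EL_fk}_f,\qquad
\zeta_f[k]=\int_0^\infty\de t\;\mathrm{Cov}_f\big(k^*(x_0),k(x_t)\big).
\end{equation}
The first is the Dirichlet form, i.e., the initial decay rate of the autocorrelation function. We denote the corresponding scalar product by $\EE_f(\cdot,\cdot)$. The second equals $\EE_f(\chi)$, where $-\EL_f\chi=k-\av{k}_f$.

For $k=L$ these quantities govern the two extreme regimes. In a slow ramp of rate $r$, the work is Gaussian and the mean dissipation is $r\int\de f\,\zeta(f)$, where $\zeta(f)=\zeta_f[L]$ is the friction coefficient~\cite{SS,SC}. In a fast ramp of amplitude $\Delta f$, for the Langevin models considered below, $\av{W}=-\ell_{f(0)}\Delta f-\Gamma\Delta f^2\tau/6+O(\tau^2)$, with $\Gamma=\EE_f(L)$. These two facts serve only to interpret our results.

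\section{Effective dynamics of the elongation}
The equilibrium distribution of the elongation is $p_f(l)\propto\E^{-F_0(l)+fl}$, which defines the landscape $F_0$. By an effective model we mean an ergodic Markov process on the values of $L$, with a generator $\bar\EL_f$ satisfying detailed balance with respect to $p_f$. Its quantities carry a bar. We regard functions of $L$ also as functions of $x$, and let $R=\EL_f-\bar\EL_f$ act on them.

Take a function $\varphi$ of $L$, set $k=-\bar\EL\varphi$, and let $\chi$ solve $-\EL\chi=k$. Then $R\varphi=-\EL(\chi-\varphi)$, and $\EE(\chi,\varphi)=\av{k^*\varphi}=\bar\EE(\varphi)=\bar\zeta[k]$. Expanding the square, and using the Cauchy--Schwarz inequality, we obtain
\begin{eqnarray}
\EE(\chi-\varphi)=\big(\zeta[k]-\bar\zeta[k]\big)+\big(\EE(\varphi)-\bar\EE(\varphi)\big),\label{key1}\\
|\av{\vartheta\,R\varphi}|^2\le\EE(\vartheta)\,\EE(\chi-\varphi)\label{key2}
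\end{eqnarray}
for every microscopic observable $\vartheta$. The residual of the effective model is thus controlled by its errors at long and at short times. This is the standard energy identity of Galerkin approximations, whose analogues for rates and eigenvalues appear in refs.~\cite{ZHS,NKBC}. Our task is to carry it over to driven systems.

\section{Lattice models}
Let the state space be finite, with rates that depend continuously, but otherwise arbitrarily, on the force. This includes the Metropolis dynamics of ref.~\cite{IP}, run in continuous time, and any effective chain on its values of $L$. Let $\epsilon_1,\epsilon_2\ge0$ be such that
\begin{equation}
\EE_f(k)\le(1+\epsilon_1)\,\bar\EE_f(k),\qquad \zeta_f[k]\le(1+\epsilon_2)\,\bar\zeta_f[k]
\end{equation}
for all functions $k$ of $L$ and all the forces visited, and put $\epsilon=\epsilon_1+\epsilon_2$. Let $W_\mathrm{d}=W-\Delta F$ be the dissipated work, $G(z)=\av{\E^{-zW_\mathrm{d}}}$, and $\Delta L=\max L-\min L$. We shall show that, for every continuous, piecewise smooth protocol and every complex $z$,
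\begin{equation}\fl\qquad
|G(z)-\bar G(z)|\le\epsilon\,\E^{\Lambda(\tau)},\qquad
\Lambda(t)=\Big|\mathrm{Re}\,z-\frac12\Big|\,\Delta L\int_0^t\de t'\,|\dot f|.
\label{lat}
\end{equation}
For $z=-\I\lambda$ this bounds $|\Psi-\bar\Psi|$ independently of $\lambda$ and of the pulling speed. On the line $\mathrm{Re}\,z=1/2$, where $G$ still determines the work distribution, the bound is simply $\epsilon$.

By eq.~(\ref{key1}), $\EE(\chi-\varphi)\le\epsilon\bar\EE(\varphi)$. Moreover $\bar\EE(\varphi)^2\le\zeta[k]\,\EE(\varphi)\le(1+\epsilon_2)\bar\EE(\varphi)\EE(\varphi)$, so that $|\EE-\bar\EE|\le\epsilon\bar\EE$ on functions of $L$. Hence, for any $\vartheta(x)$ and any functions $\varphi,\varphi_1$ of $L$,
\begin{equation}\fl\qquad
|\av{\vartheta R\varphi}|\le[\epsilon\,\EE(\vartheta)\bar\EE(\varphi)]^{1/2},\qquad
|\av{\varphi_1R\varphi}|\le\epsilon\,[\bar\EE(\varphi_1)\bar\EE(\varphi)]^{1/2}.
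\label{forms}
\end{equation}

Let $v(x,t)\pi_{f(t)}(x)$ be the contribution to $\av{\E^{-zW_\mathrm{d}(t)}}$ of the trajectories found in $x$ at time $t$, and let $\bar v$ be its effective counterpart. Let $\bar u(l,t)$ be the effective average of $\E^{-z[W_\mathrm{d}(\tau)-W_\mathrm{d}(t)]}$, given $L=l$ at time $t$. With $\hat L=L-\ell_f$ we have $\partial_t\pi_f=\dot f\hat L\pi_f$ and
\begin{equation}
\partial_tv=\EL v+(z-1)\dot f\hat Lv,\qquad -\partial_t\bar u=\bar\EL\bar u+z\dot f\hat L\bar u,
\end{equation}
where $v(0)=\bar v(0)=\bar u(\tau)=1$. It follows that $\de\av{\bar uv}/\de t=\av{vR\bar u}$. Setting $\eta=v-\bar v$, we find
\begin{equation}
G-\bar G=\int_0^\tau\de t\,\big(\av{\bar vR\bar u}+\av{\eta R\bar u}\big).
\label{duh}
\end{equation}
The same equations give $\de\av{|\bar v|^2}/\de t\le-2\bar\EE(\bar v)+2\dot\Lambda\av{|\bar v|^2}$, and a time-reversed inequality for $\bar u$. Therefore
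\begin{equation}
\int_0^\tau\de t\,\E^{-2\Lambda}\bar\EE(\bar v)\le\frac12,\qquad
\int_0^\tau\de t\,\E^{2\Lambda}\bar\EE(\bar u)\le\frac12\E^{2\Lambda(\tau)}.
\end{equation}
The function $\eta$ vanishes initially and obeys the equation for $v$ with the source $R\bar v$. By eq.~(\ref{forms}),
\[
\de\av{|\eta|^2}/\de t\le-\EE(\eta)+\epsilon\bar\EE(\bar v)+2\dot\Lambda\av{|\eta|^2},
\]
whence $\int\de t\,\E^{-2\Lambda}\EE(\eta)\le\epsilon/2$. Each of the two terms of eq.~(\ref{duh}) is then at most $\epsilon\E^{\Lambda(\tau)}/2$, which proves eq.~(\ref{lat}).

\section{Bead--spring models}
\label{sec_bead}
The number $\epsilon$ involves all functions of the elongation. For a diffusive dynamics, the friction coefficient of the elongation alone turns out to be enough.

Let $x\in\mathbb{R}^d$ follow an overdamped Langevin equation with a constant, positive definite mobility matrix $M$. The elongation along the pulling axis is a linear function $L=a\cdot x$, so that $\Gamma=a\cdot Ma$. We take $U=\frac12x\cdot Ax+U_1(x)$, where $A$ is positive definite and $U_1$ is bounded together with each of its derivatives. This describes a tethered harmonic chain with soft-core repulsions and contact wells of any depth. A Gaussian integration at fixed $L$ gives
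\begin{equation}
F_0(l)=\frac12\kappa l^2+B(l),
\end{equation}
where $\kappa>0$ and $B$ is bounded together with each of its derivatives.

The Brownian model has the generator $\bar\EL_f=\Gamma[\partial_l^2+(f-F_0')\partial_l]$. Its friction coefficient is known explicitly~\cite{ZD}:
\begin{equation}\fl\qquad
\bar\zeta(f)=\frac{\av{h_f^2}_f}{\Gamma},\qquad
h_f(l)=\frac1{p_f(l)}\int_l^\infty\de l'\,(l'-\ell_f)\,p_f(l').
\end{equation}
A fit to fast ramps thus returns $\Gamma$, while a fit to slow ramps near the force $f$ returns $\Gs(f)=\av{h_f^2}_f/\zeta(f)$. We define
\begin{equation}
\delta=\sup_{0\le f<\fm}\frac{\Gamma}{\Gs(f)}-1.
\end{equation}
We consider all ramps $f(t)=f_0+rt$ with $r>0$ and $0\le f_0<f(\tau)\le\fm$. Let $D$ be the Kolmogorov--Smirnov distance, i.e., the largest difference between the cumulative distributions of the work in the two descriptions. \emph{Our main result is that}
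\begin{eqnarray}
\frac{\delta}{\E(1+\delta)}\le\sup_\mathrm{ramps}\;\sup_{\lambda\in\mathbb{R}}|\Psi(\lambda)-\bar\Psi(\lambda)|\le C\delta,\label{main1}\\
\frac{\delta}{9(1+\delta)}\le\sup_\mathrm{ramps}D\le C\delta\ln\Big(2+\frac1\delta\Big),\label{main2}
\end{eqnarray}
\emph{where $C$ depends only on $F_0$ and $\fm$.} From now on, $C$ and $c$ denote positive constants of this kind, and $\|\cdot\|$ is the supremum norm in $l$.

By a linear change of coordinates and of the time unit we may take $L=x_1$, $\Gamma=1$ and $\EL_f=\nabla^2-\nabla U\cdot\nabla+f\partial_1$. Then
\begin{equation}
Rk(L)=g\,k'(L),\qquad g=F_0'(L)-\partial_1U.
\end{equation}
The fluctuating force $g$ does not depend on $f$, and has zero mean at fixed $L$. The hypotheses on $U$ ensure a spectral gap~\cite{HoS}, so that $\chi$ exists and $\delta$ is finite. They also ensure that the Feynman--Kac averages used below have bounded spatial derivatives, while $\pi_f$ has Gaussian tails. This justifies the integrations by parts and the maximum principles. No constant arising from these qualitative facts enters $C$.

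We need some properties of $h=h_f$. It satisfies $h'+(f-F_0')h=\ell_f-l$, and for $l\ge\ell_f$ it can be written as
\[
h(l)=\int_0^\infty\de y\,(l-\ell_f+y)\,\E^{-(\kappa l-f)y-\kappa y^2/2+B(l)-B(l+y)}.
\]
A mirror formula holds for $l\le\ell_f$. The integral is bounded above uniformly in $l$, and the range $y\le1/(1+l-\ell_f)$ bounds it below. Each derivative in $l$ or $f$ either acts on the prefactor or produces factors at most polynomial in $y$. Hence, for $0\le f\le\fm$,
\begin{equation}
c\le h\le C,\qquad |h'|+|\partial_fh|\le C.
\end{equation}

Now choose $\varphi'=h$ in eq.~(\ref{key1}), so that $k=L-\ell_f$ and $R\varphi=gh$. Since $\EE=\bar\EE$ on functions of $L$, we get $\EE(\chi-\varphi)=\zeta-\bar\zeta$. This recovers the variational inequality $\Gs\le\Gamma$. It also shows that equality at a single force implies $g=0$, in which case the Brownian model is exact for every protocol. In general $\zeta-\bar\zeta\le C\delta$. For an arbitrary function $k(l)$, eq.~(\ref{key2}) applied to $\vartheta k/h$ then gives
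\begin{equation}\fl\qquad
|\av{\vartheta gk}_f|\le C\sqrt\delta\,\Big(\|k\|\av{|\nabla\vartheta|^2}_f^{1/2}+\|(k/h)'\|\av{|\vartheta|^2}_f^{1/2}\Big).
\label{test}
\end{equation}

We use this inequality at a force $\tilde f$ that lags behind the applied one:
\begin{equation}
\tilde f(t)=f(t)-\theta(t),\qquad\theta(t)=r(1-\E^{-\kappa t})/\kappa.
\end{equation}
Since $\de\tilde f/\de t=\kappa\theta$, we have $f_0\le\tilde f<\fm$, $0\le\theta\le\fm$ and $\int\de t\,\theta\le\fm/\kappa$, whatever the rate. In the rest of this section and in the next one, equilibrium averages and $h$ are taken at the force $\tilde f(t)$. We write $\nu=\pi_{\tilde f}$ and $\tilde b=\tilde f-F_0'$. For time-dependent functions we set
\begin{eqnarray*}
[k]=\Big(\int_0^\tau\de t\,\|k\|^2\Big)^{1/2}+\int_0^\tau\de t\,\|(k/h)'\|,\\
\tn{\vartheta}^2=\sup_t\av{|\vartheta|^2}+\int_0^\tau\de t\,\av{|\nabla\vartheta|^2}.
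\end{eqnarray*}
Integrating eq.~(\ref{test}) over time, we obtain
\begin{equation}
\int_0^\tau\de t\,|\av{\vartheta gk}|\le C\sqrt\delta\;[k]\;\tn{\vartheta}.
\label{test2}
\end{equation}

The reason for the lag appears when the adjoint generator is applied to $k(L,t)\nu$. Using $\partial_1\ln\nu=\tilde b+g$ and $\partial_t\ln\nu=\kappa\theta(L-\ell_{\tilde f})$, we find
\begin{equation}\fl\qquad
(\EL_f^\dagger-\partial_t)(k\nu)=\nu\big\{k''+(\tilde b-\theta)k'+Vk-\partial_tk+g(k'-\theta k)\big\},
\label{adj}
\end{equation}
where $V=\theta(B'+\kappa\ell_{\tilde f}-\tilde f)$. The terms linear in $l$ have cancelled, and $V$, $V'$ and $V''$ are bounded by $C\theta$.

Put $\omega=-\lambda r$; by complex conjugation we may assume $\omega>0$. Let $u(x,t)$ be the average of $\exp(\I\omega\int_t^\tau\de t'L)$ given $x_t=x$, and let $\bar u(l,t)$ be its Brownian counterpart. We also need a forward solution $v(l,t)$ of the Brownian model. The last two functions are determined by
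\begin{eqnarray}
-\partial_t\bar u=\bar u''+(\tilde b+\theta)\bar u'+\I\omega l\bar u,\qquad\bar u(\tau)=1,\label{back}\\
\partial_tv=v''+(\tilde b-\theta)v'+(\I\omega l+V)v,\qquad v(0)=1.\label{forw}
\end{eqnarray}
We prove in section~\ref{sec_est} that, uniformly in the ramp and in $\omega$,
\begin{equation}
\|v\|\le C,\qquad[\bar u']+[v']\le C.
\label{oned}
\end{equation}
By the bounds on $\theta$, we then also have $[\theta]+[\theta v]\le C$.

The error $\eta=u-\bar u$ vanishes at $t=\tau$ and obeys $(\partial_t+\EL_f+\I\omega L)\eta=-g\bar u'$. Equation~(\ref{adj}) with $k=1$ yields
\begin{equation}\fl\qquad
\frac{\de}{\de t}\av{|\eta|^2}=2\av{|\nabla\eta|^2}-2\,\mathrm{Re}\av{\eta^*g\bar u'}+\av{|\eta|^2g\theta}-\av{V|\eta|^2}.
\end{equation}
Since $|\eta|\le2$, the norm $\tn{\cdot}$ of $|\eta|^2$ is at most $4\tn{\eta}$. Equation~(\ref{test2}) therefore controls both terms containing $g$, and
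\[
\av{|\eta(t)|^2}+2\int_t^\tau\de t'\av{|\nabla\eta|^2}\le C\sqrt\delta\,\tn{\eta}+C\int_t^\tau\de t'\,\theta\av{|\eta|^2}.
\]
Gronwall's inequality gives $\tn{\eta}^2\le C\sqrt\delta\,\tn{\eta}$, i.e., $\tn{\eta}\le C\sqrt\delta$.

A second factor $\sqrt\delta$ is gained by duality. Equation~(\ref{adj}) with $k=v$, together with $\av{vg\bar u'}=0$, gives $\de\av{\eta v}/\de t=-\av{\eta g(v'-\theta v)}$. At $t=0$ we have $\av{\eta v}=\Psi-\bar\Psi$. Hence
\begin{equation}
|\Psi-\bar\Psi|=\Big|\int_0^\tau\de t\,\av{\eta g(v'-\theta v)}\Big|\le C\sqrt\delta\,\tn{\eta}\le C\delta,
\end{equation}
which is the upper bound of eq.~(\ref{main1}).

\section{Estimates on the Brownian model}
\label{sec_est}
We now prove eq.~(\ref{oned}). With $s=\tau-t$ in eq.~(\ref{back}) and $s=t$ in eq.~(\ref{forw}), both equations take the form
\begin{equation}
\partial_sw=(\DD+V)w,\qquad\DD=\partial_l^2+b\,\partial_l+\I\omega l,\qquad w(0)=1,
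\end{equation}
where $b=\tilde b\pm\theta$, and $V$ is replaced by zero in the backward case. The derivatives $b'$ and $b''$ are bounded. Writing $q=w'$, we have
\begin{eqnarray}
\partial_sq=(\DD+b'+V)q+(\I\omega+V')w,\label{eqq}\\
\partial_sq'=(\DD+2b'+V)q'+(2\I\omega+b''+2V')q+V''w.\label{eqqq}
\end{eqnarray}

We first show that the propagator $P(s,s')$ of $\DD$ is damped:
\begin{equation}
\|P(s,s')y\|\le2\E^{-\gamma(s-s')}\|y\|,\qquad\gamma=c\min(\omega^2,\omega^{2/3}).
\label{damp}
\end{equation}
We use a shift of the paths, in the spirit of the treatment of shear flows in ref.~\cite{GLM}. Over a time $T=\min(1,\omega^{-2/3})$, the value of $Py$ at a given point is the average of $\exp(\I\omega\int_0^T\de t\,Y_t)\,y(Y_T)$, where $Y$ is a diffusion with drift $b$. Let $K=\|F_0''\|$, and shift $Y$ by $\xi(t)=\sqrt T\sin(\pi t/T)/(\pi+K)$. The end points do not move, and the phase changes by
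\[
\alpha=\frac{2\min(\omega,1)}{\pi(\pi+K)}.
\]
By Girsanov's theorem, the relative entropy of the two path measures is at most $\frac14\int\de t\,(|\dot\xi|+K|\xi|)^2\le\frac14$. By Pinsker's inequality they have a common part of mass at least $1/2$. Write $Py$ as the half-sum of its expressions under the two measures. On the common part the weight is $|1+\E^{-\I\alpha}|/2=\cos(\alpha/2)$, so that $\|Py\|\le\frac12[1+\cos(\alpha/2)]\|y\|$. Iteration gives eq.~(\ref{damp}). Since $\int\de s\,\|V\|\le C$, Duhamel's formula then gives $\|w\|\le C\E^{-\gamma s}$.

Choose $\omega_0\ge1$ so large that $\gamma\ge4(2K+\sup|V|)$ for $\omega\ge\omega_0$. In this range the propagators of eqs.~(\ref{eqq}) and (\ref{eqqq}) are bounded by $2\E^{-\gamma(s-s')/2}$, whence
\[
\|q\|\le C\omega s\,\E^{-\gamma s/2},\qquad\|q'\|\le C(\omega^2s^2+s)\,\E^{-\gamma s/2}.
\]
Because $\gamma^3=c\,\omega^2$, the integrals of $\|q\|^2$, $\|q\|$ and $\|q'\|$ are bounded. Thus $[q]\le C$.

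For $\omega\le\omega_0$ the damping is slow, and we only know that $\omega^2\int\de s\,\|w\|\le C$. We shall need a cancellation. Differentiating the equation for $h$ gives $h''+(\tilde bh)'=-1$, and therefore
\begin{equation}
(\partial_s-\partial_l^2-b\,\partial_l-b')h=1+O(\theta).
\label{super}
\end{equation}
Let $Q(s,s')$ be the propagator of $\DD+b'+V$. By eq.~(\ref{super}), $h\exp[-c(s-s')+C\int_{s'}^s\theta]$ is a supersolution of the corresponding equation with $\omega=0$, whose propagator dominates $Q$. We claim that
\begin{equation}\fl\qquad
\|Qy\|\le C\E^{-c(s-s')}\|y\|,\qquad
\|(Qy)'\|\le C\big(1+(s-s')^{-1/2}\big)\E^{-c(s-s')}\|y\|.
\label{Q}
\end{equation}
The first bound follows from the comparison just made. The second follows by Bernstein's method. For $s-s'\le1$ and $\omega\le\omega_0$, the function $Z=|Qy|^2+(s-s')|(Qy)'|^2$ satisfies $(\partial_s-\partial_l^2-b\,\partial_l)Z\le CZ$, so that $Z\le C\|y\|^2$. For longer times, one applies this to the last unit of time.

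Equation~(\ref{eqq}) now gives $\|q(s)\|\le C\int_0^s\de s'\,\E^{-c(s-s')}(\omega\|w\|+\theta)$. By Young's convolution inequality,
\begin{equation}
\int_0^\tau\de s\,\|q\|^2\le C,\qquad\omega\int_0^\tau\de s\,\|q\|\le C.
\label{qb}
\end{equation}
The integral of $\|q\|$ itself can be as large as $1/\omega$. However, the leading part of $q$ is proportional to $h$, which is precisely the function tested by the friction coefficient. Indeed, set $n=q-\I\omega hw$. From eqs.~(\ref{eqq}) and (\ref{super}),
\begin{equation}
(\partial_s-\DD-b'-V)n=2\I\omega h'q+O(\theta)\,w,\qquad n(0)=-\I\omega h.
\end{equation}
By eq.~(\ref{qb}), the norm of the source has a bounded time integral. Equation~(\ref{Q}) then implies $\int\de s\,(\|n\|+\|n'\|)\le C$. Since $(q/h)'=(n/h)'+\I\omega q$, we conclude that $[q]\le C$ in this range as well. This proves eq.~(\ref{oned}).

\section{Comparison of the work distributions}
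The distance $D$ is unchanged if we replace $W$ by $J=\int_0^\tau\de t\,L$. Let $\sigma=\min(\tau,\sqrt\tau)$. We first show that the Brownian variable $\bar J$ has variance at most $C\sigma^2$ and density at most $C/\sigma$.

Let $m(l,t)$ be the Brownian average of $\int_t^\tau\de t'L$, given $L_t=l$. The derivative $m'$ solves the backward version of eq.~(\ref{eqq}) at $\omega=0$ with a unit source, so that $\|m'\|\le C\min(\tau,1)$ by eq.~(\ref{Q}). It\^o's formula gives $\mathrm{Var}\,\bar J\le\sup_t\|m'\|^2(\mathrm{Var}\,L_0+2\tau)\le C\sigma^2$. For $\tau\ge1$, the bound on the density follows by integrating $|\av{\E^{\I\omega\bar J}}|\le2\E^{-\gamma\tau}$ over $\omega$. For $\tau\le1$, it follows because $p_{f_0}\le C$ and, at fixed noise, $\partial\bar J/\partial L_0\ge\tau\E^{-K}$.

We now apply a smoothing argument of Esseen's type~\cite{Fel}. Let $\varepsilon=C\delta$ be the upper bound in eq.~(\ref{main1}). We may assume $0<\varepsilon<1$. Given a half-line $S$, intersect it with the interval of half-width $\sigma/\varepsilon$ centred on $\av{\bar J}$. Inscribe in this intersection a trapezoidal function $\Theta$ of unit height, with flanks of width $\varepsilon\sigma$, taking $\Theta=0$ if there is no room. The bounds on the variance and on the density give $\av{\Theta(\bar J)}\ge\mathrm{Prob}(\bar J\in S)-C\varepsilon$. The Fourier transform of $\Theta$ is bounded by $\min(2\sigma/\varepsilon,\,2/|\omega|,\,4/(\varepsilon\sigma\omega^2))$, whose integral is at most $C\ln(2+1/\varepsilon)$. Therefore
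\[
\mathrm{Prob}(J\in S)\ge\av{\Theta(J)}\ge\mathrm{Prob}(\bar J\in S)-C\varepsilon\ln(2+1/\varepsilon).
\]
Applying this also to the complement of $S$, we obtain the upper bound of eq.~(\ref{main2}).

For the lower bounds, fix $f_0=f$, and let first $r\to0$ and then $\tau\to\infty$. After the first limit both processes are stationary. For a stationary ergodic reversible process with finite $\zeta$, the variable $(J-\ell_f\tau)/\sqrt\tau$ converges in law to a centred Gaussian of variance $2\zeta$~\cite{KV}. Both our distances are invariant under a common affine change of variable, and lower semicontinuous under convergence in law. Their suprema are thus at least the distances between two centred Gaussians with variance ratio $1+\delta_f=\zeta(f)/\bar\zeta(f)$. Where the smaller generating function equals $1/\E$, the difference is
\[
\E^{-1/(1+\delta_f)}-\E^{-1}\ge\frac{\delta_f}{\E(1+\delta_f)}.
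\]
At one standard deviation of the narrower Gaussian, the cumulative distributions differ by at least
\[
\frac{1-(1+\delta_f)^{-1/2}}{\sqrt{2\pi\E}}\ge\frac{\delta_f}{9(1+\delta_f)}.
\]
Taking the supremum over $f$ completes the proof of eqs.~(\ref{main1}) and (\ref{main2}).

In ref.~\cite{IP} the kinetic coefficient is refitted at each rate. The upper bounds hold a fortiori for the best fit, and an example shows that the order $\delta$ in eq.~(\ref{main1}) cannot be improved in this way. Take $x=(L,y,z)$, $M=\mathrm{diag}(1,1,\mu)$ and
\begin{equation}
\E^{-U}=\E^{-(L^2+y^2+z^2)/2}\Big(1+\frac12\beta(z)\sin L\sin y\Big).
\end{equation}
Here $0\le\beta\le1$ is smooth with compact support. It is nonzero with probability at most $p\le1/2$, and equal to 1 with probability at least $p/2$. The landscape is $l^2/2$, so that $h=\bar\zeta=1$ and $\bar W$ is Gaussian for every value of the coefficient. At fixed $(L,z)$ the force $g$ has zero mean, $|g|\le\beta$, and the distribution of $y$ satisfies $\mathrm{Var}\,\vartheta\le3\av{|\partial_y\vartheta|^2}$~\cite{HoS}. Since $\zeta-\bar\zeta=\sup_\vartheta|\av{\vartheta gh}|^2/\EE(\vartheta)$, we get $\delta\le3p$ for every $\mu$.

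Every Gaussian satisfies $|\bar\Psi(2\lambda)|=|\bar\Psi(\lambda)|^4$. The error of any fit is therefore at least $(|\Psi(2\lambda)|-|\Psi(\lambda)|^4)/5$. Take $f_0=0$ and $\lambda=1/(r\sqrt\tau)$, and let successively $\mu\to0$, $r\to0$ and $\tau\to\infty$. The numerator tends to
\[
\av{X^4}-\av{X}^4\ge2\av{X}^2\,\mathrm{Var}\,X,\qquad X=\E^{-\zeta_z},
\]
where $\zeta_z$ is the friction coefficient at frozen $z$. This coefficient equals 1 where $\beta=0$. Where $\beta=1$ it equals a fixed number larger than 1, because $g\ne0$. For suitable positive $\mu$, $r$ and $\tau$, the error of the best fit thus exceeds $cp\ge c\delta/3$, however small $p$ is.

\section{Discussion}
We have shown that, in bead--spring models, the two phenomena observed in ref.~\cite{IP} are quantitatively linked. A misfit of the work distribution at any rate requires a drop of the kinetic coefficient of at least comparable size, up to a logarithm. Conversely, the drop forces an error of the same order, as long as $\delta\le1$, on the Brownian model built from the fast coefficient. The number $\delta$ can be obtained from the landscape and from the autocorrelation of the elongation at fixed forces, without a microscopic model.

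The criterion contains the usual one based on scale separation. Suppose, as in ref.~\cite{LLO}, that the hidden variables at fixed $L$ have a spectral gap $\rho$, and that their coupling to $L$ has root mean square at most $\kappa_1$ at each force. Then $\av{g^2}\le\kappa_1^2/\rho$, and the argument used in the example gives $\delta\le C\kappa_1^2/\rho^2$. There is no converse inequality: adding a slow, uncoupled coordinate makes $\rho$ arbitrarily small and leaves $\delta$ unchanged.

The results have limitations. We have not optimized $C$, which our proof allows to grow exponentially with the barrier heights and the force range. We do not know whether the logarithm in eq.~(\ref{main2}) is necessary. The lower bounds concern the unfitted model, since a large $\delta$ may also come from fast hidden modes whose effect a fit absorbs. Finally, the reduction to the single coefficient $\zeta(f)$ uses a diffusive dynamics with constant mobility. For jump dynamics, including the polypeptide of ref.~\cite{IP}, we have established only the upper bound~(\ref{lat}).

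\end{document}
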